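\documentclass[a4paper, bibliography=totoc]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[unicode]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\CB}{\operatorname{CB}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\cl}[1]{\overline{#1}}

\title{Fixed points of non-expansive mappings with closed values.}
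\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We prove that every non-expansive set-valued self-mapping of a closed, bounded, convex subset of a Hilbert space has a fixed point, provided only that its values are non-empty and closed. This removes the compactness assumption from the classical theorems of Markin and Lim in Hilbert space. We also show that the assumption cannot be removed from Lim's theorem for uniformly convex spaces. There are counterexamples on the unit ball of every infinite-dimensional $L_{p}$-space with $1<p<\infty$, $p\neq 2$, and for uniformly convex norms on $\ell_{2}$ arbitrarily close to the Euclidean one.
\end{abstract}

\section{Introduction}
Let $C$ be a non-empty, closed, bounded, convex subset of a Banach space. Banach's fixed point theorem applies to the strict contractions $C\to C$, and a central problem of metric fixed point theory is to determine what survives when the Lipschitz constant reaches one. There are two kinds of answer. The first concerns typical mappings. The non-expansive mappings $C\to C$ without a fixed point form a $\sigma$-porous set~\cite{DBM,RZ}, even though, by results of Bargetz and Dymond~\cite{BD} and Dymond~\cite{Dymond}, the strict contractions form a $\sigma$-porous set as well. The second kind of answer gives conditions under which there are no exceptional mappings at all. Uniform convexity of the space is such a condition~\cite{Browder,Gohde,Kirk}, and a recent preprint~\cite{OpenAI} shows that reflexivity is enough.

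For set-valued mappings the picture is much less complete. The counterpart of Banach's theorem is due to Nadler~\cite{Nadler}. Write $\CB(C)$ for the family of non-empty, closed, bounded subsets of $C$, equipped with the Hausdorff distance. Then every strict contraction $T\colon C\to\CB(C)$ has a fixed point, that is, a point $x$ with $x\in T(x)$. Fixed points of typical non-expansive set-valued mappings are studied in~\cite{DBMRZ}. However, the classical theorems which apply to \emph{every} non-expansive mapping need an assumption absent from Nadler's theorem, namely that the values $T(x)$ are norm compact. This is so for Markin's theorem in Hilbert space~\cite{Markin}, for Lami Dozo's theorem under Opial's condition~\cite{LamiDozo}, for Lim's theorem in uniformly convex spaces~\cite{Lim}, and for later developments such as~\cite{KM,DG}. We refer to \cite{Reich,Xu} for accounts of this theory and of its open problems. The gap between the theorems of Nadler and of Markin and Lim is the subject of the following question.
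\begin{quest}\label{q:main}
Let $X$ be a Hilbert space, or more generally a uniformly convex Banach space, and let $C\subseteq X$ be non-empty, closed, bounded and convex. Does every non-expansive mapping $T\colon C\to\CB(C)$ have a fixed point?
\end{quest}
We are not aware of an earlier answer to Question~\ref{q:main}, even for mappings of the Hilbert ball with convex values. The difficulty is that the usual method breaks down at its decisive step. One takes a sequence of approximate fixed points and shows that its weak limit, or its asymptotic centre, is fixed. Without compact values this is false. For example, if $T(x)$ is the unit sphere of $\ell_{2}$ for every $x$ in the unit ball, then the unit vectors $e_{n}$ are fixed points, but their weak limit is not.

We settle both parts of Question~\ref{q:main}, and the two answers are different. In Hilbert space no assumption on the values is needed.
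\begin{thm}\label{thm:hilbert}
Let $C$ be a non-empty, closed, bounded, convex subset of a Hilbert space and let $T\colon C\to\CB(C)$ be non-expansive. Then $T$ has a fixed point. Moreover, the set $\Fix T$ of fixed points satisfies
\begin{equation}\label{eq:halfspace}
\sup_{y\in\Fix T}\ip{y-x}{u-x}\geq 0\qquad\text{for all $x\in C$ and all $u\in T(x)$.}
\end{equation}
\end{thm}
Inequality~\eqref{eq:halfspace} locates the fixed points. Whichever value $u\in T(x)$ we pick, there are fixed points in, or arbitrarily close to, the half-space lying beyond $x$ in the direction of $u$. Theorem~\ref{thm:hilbert} also holds for mappings which are merely weakly inward; see Corollary~\ref{cor:inward}.

It would be natural to expect that Theorem~\ref{thm:hilbert} extends to uniformly convex spaces, as the theorems of Browder and Markin do. Our second result shows that it does not.
\begin{thm}\label{thm:counter}
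In each of the following uniformly convex spaces $X$ there is a non-expansive mapping $T\colon\Ball_{X}\to\CB(\Ball_{X})$ of the closed unit ball which has no fixed point.
\begin{enumerate}[(i)]
\item\label{Lp} $X$ is any infinite-dimensional space $L_{p}(\mu)$ with $1<p<\infty$ and $p\neq 2$.
\item\label{renorm} $X$ is $\ell_{2}$ with a suitable uniformly convex norm satisfying $\norm{x}_{2}\leq\norm{x}\leq(1+\varepsilon)\norm{x}_{2}$ for all $x$, where $\varepsilon>0$ is prescribed arbitrarily.
\end{enumerate}
\end{thm}
Thus, for $1<p<\infty$, Question~\ref{q:main} has a positive answer in $\ell_{p}$, or in $L_{p}[0,1]$, if and only if $p=2$. In particular, neither Lim's theorem nor the theorem of~\cite{OpenAI} extends to mappings with closed values. The geometric reason for the exceptional position of Hilbert space is explained in Subsection~\ref{subsec:discussion}.

The proof of Theorem~\ref{thm:hilbert} makes no use of weak limits of approximate fixed points. Instead, we construct approximate fixed points which converge in norm, by maximising a function that depends on the \emph{direction} of the displacement $u-x$. Two of the ingredients are adapted from other settings. The use of a point of Fr\'echet differentiability to obtain norm convergence follows Asplund's work on farthest points~\cite{Asplund66}, and Lemma~\ref{lemma:gradients} is a form of the coderivative estimate for Lipschitz set-valued mappings from variational analysis~\cite{Mordukhovich}. The proof of Theorem~\ref{thm:counter} treats $x$ as a pursuer and $u\in T(x)$ as an evader of equal speed. The evader's runs along line segments are modelled on Besicovitch's solution of the lion and man problem~\cite{Littlewood}.

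\section{Preliminaries and Notation.}
\subsection{General notation.}
All spaces are real and non-zero, and $\N=\set{1,2,\ldots}$. The closed unit ball and the unit sphere of a Banach space $X$ are written $\Ball_{X}$ and $\Sph_{X}$, and $[x,y]$ is the closed line segment from $x$ to $y$. The letter $H$ is reserved for a Hilbert space, which need not be separable. A non-zero functional $v^{*}\in X^{*}$ is said to \emph{norm} a vector $v\in X$ if $v^{*}(v)=\norm{v^{*}}\norm{v}$. Note that we do not normalise $v^{*}$. An indexed family of subsets of $X$ is \emph{locally finite} if every point of $X$ has a neighbourhood which meets only finitely many members of the family. The union of a locally finite family of closed sets is closed.

\subsection{Non-expansive set-valued mappings.}
Let $C$ be a closed subset of a Banach space $X$. A mapping $T\colon C\to\CB(X)$ is \emph{non-expansive} if the Hausdorff distance between $T(x)$ and $T(y)$ is at most $\norm{x-y}$ for all $x,y\in C$. Equivalently,
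\begin{equation}\label{eq:nonexp}
\dist(u,T(y))\leq\norm{x-y}\qquad\text{for all $x,y\in C$ and all $u\in T(x)$.}
\end{equation}
We put $\Fix T:=\set{x\in C\colon x\in T(x)}$ and
\begin{equation*}
G(T):=\set{(x,u)\colon x\in C,\ u\in T(x)}.
\end{equation*}
The graph $G(T)$ carries the metric $\norm{x-x'}+\norm{u-u'}$. If $T$ is non-expansive, then $G(T)$ is closed in $X\times X$, and hence complete. Indeed, if points $(x_{k},u_{k})\in G(T)$ converge to $(x,u)$, then \eqref{eq:nonexp} gives $\dist(u,T(x))\leq\norm{u-u_{k}}+\norm{x_{k}-x}\to 0$.

\subsection{Variational principles.}
We use two classical theorems. Proofs of both can be found in~\cite{Phelps}.
\begin{thm}[Ekeland~\cite{Ekeland}]\label{thm:ekeland}
Let $(M,d)$ be a non-empty complete metric space, let $g\colon M\to\R$ be upper semicontinuous and bounded above, and let $\varepsilon,\delta>0$. Then there is $m\in M$ such that $g(m)\geq\sup g-\varepsilon$ and $g(m')\leq g(m)+\delta\, d(m,m')$ for all $m'\in M$.
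\end{thm}
\begin{thm}[Asplund~\cite{Asplund68}]\label{thm:asplund}
Every continuous convex function $H\to\R$ is Fr\'echet differentiable at each point of a dense subset of $H$.
\end{thm}
Theorem~\ref{thm:asplund} enters through the following version of \v{S}mulyan's lemma.
\begin{lemma}\label{lemma:smulyan}
Let $A\subseteq H\times\Sph_{H}$ be non-empty and suppose that
\begin{equation*}
S(z):=\sup_{(x,n)\in A}\ip{x-z}{n}
\end{equation*}
is finite for every $z\in H$. Then $S$ is convex and $1$-Lipschitz. If $S$ is Fr\'echet differentiable at $z$, then $n_{k}\to-\nabla S(z)$ in norm whenever $(x_{k},n_{k})\in A$ and $\ip{x_{k}-z}{n_{k}}\to S(z)$.
\end{lemma}
\begin{proof}
The first assertion holds because $S$ is a supremum of $1$-Lipschitz affine functions. For the second, put $d:=-\nabla S(z)$ and $\eta_{k}:=S(z)-\ip{x_{k}-z}{n_{k}}$. For every $h\in H$ we have $S(z+h)\geq S(z)-\eta_{k}-\ip{h}{n_{k}}$, and therefore
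\begin{equation*}
\ip{h}{d-n_{k}}\leq S(z+h)-S(z)+\ip{h}{d}+\eta_{k}.
\end{equation*}
Given $\varepsilon>0$, choose $r>0$ such that $S(z+h)-S(z)+\ip{h}{d}\leq\varepsilon r$ whenever $\norm{h}=r$. Taking the supremum over these $h$ gives $\norm{d-n_{k}}\leq\varepsilon+\eta_{k}/r$. Since $\eta_{k}\to0$ and $\varepsilon$ is arbitrary, $n_{k}\to d$.
\end{proof}

\subsection{Discussion of Theorems~\ref{thm:hilbert} and \ref{thm:counter}.}\label{subsec:discussion}
The following notion accounts for the difference between the two theorems.

We call a non-empty finite set $V$ of non-zero vectors in a Banach space \emph{balanced} if there are functionals $v^{*}$, for $v\in V$, such that $v^{*}$ norms $v$ and $\sum_{v\in V}v^{*}=0$.

Suppose that an evader in a uniformly convex space may choose his next step from a balanced set. We shall see in Lemma~\ref{lemma:step} that, wherever the pursuer is, one of these steps is safe. In a Hilbert space, $V$ is balanced precisely when a combination of its elements with positive coefficients vanishes. Hence the steps of a balanced set cannot all lead towards the origin. In other spaces they can, because the duality mapping is not linear, and this allows the evader to run for ever inside a bounded set without accumulating anywhere. The phenomenon is related to James' characterisations of inner product spaces in terms of orthogonality~\cite{James}.

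The mappings constructed for Theorem~\ref{thm:counter} do not have convex values, and our proof of Theorem~\ref{thm:hilbert} depends on the inner product whether or not the values are convex. We therefore leave the following case undecided.
\begin{quest}
Let $C$ be a non-empty, closed, bounded, convex subset of $\ell_{p}$, where $1<p<\infty$ and $p\neq 2$. Does every non-expansive mapping $T\colon C\to\CB(C)$ with convex values have a fixed point?
\end{quest}

\section{Moving along the graph of a non-expansive mapping.}\label{sec:graph}
Condition~\eqref{eq:nonexp} says that any movement of $x$ can be answered by a movement of $u\in T(x)$ which is essentially no longer. In this section we use this observation in both directions. First we derive from it a necessary condition for an approximate maximum on the graph. Then we build non-expansive mappings from strategies for answering the movements of $x$.
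\begin{lemma}\label{lemma:gradients}
Let $T\colon H\to\CB(H)$ be non-expansive, $(x,u)\in G(T)$ and $\delta>0$. Let $g$ be a real function on a neighbourhood $U$ of $(x,u)$ in $H\times H$ which is Fr\'echet differentiable at $(x,u)$ and satisfies
\begin{equation*}
g(x',u')\leq g(x,u)+\delta\left(\norm{x'-x}+\norm{u'-u}\right)\qquad\text{for all }(x',u')\in G(T)\cap U.
\end{equation*}
Then the partial gradients of $g$ at $(x,u)$ satisfy $\norm{\nabla_{x}g}\leq\norm{\nabla_{u}g}+2\delta$.
\end{lemma}
\begin{proof}
Fix $v\in\Sph_{H}$. For each $t>0$, condition~\eqref{eq:nonexp} provides $u_{t}\in T(x+tv)$ with $\norm{u_{t}-u}\leq t+t^{2}$. As $t\to0$ we obtain
\begin{equation*}
t\ip{\nabla_{x}g}{v}-(t+t^{2})\norm{\nabla_{u}g}-o(t)\leq g(x+tv,u_{t})-g(x,u)\leq\delta(2t+t^{2}).
\end{equation*}
Divide by $t$, let $t\to0$ and take the supremum over $v$.
\end{proof}

\begin{lemma}\label{lemma:step}
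Let $V$ be a balanced subset of a uniformly convex Banach space $X$ and let $\varepsilon>0$. Then there is $\varepsilon'>0$ such that for every $w\in X$ with $\norm{w}\geq\varepsilon$ there is $v\in V$ with
\begin{equation*}
\norm{v+w}\geq\norm{v}+\varepsilon'.
\end{equation*}
\end{lemma}
\begin{proof}
Since $V$ is finite and $X$ is uniformly convex, we may choose $\varepsilon'>0$ so that the following holds for each $v\in V$: any two vectors of norm at most $\norm{v}+\varepsilon'$, whose midpoint has norm at least $\norm{v}$, are at distance less than $\varepsilon$.

Let $\norm{w}\geq\varepsilon$. The functionals $v^{*}$ witnessing that $V$ is balanced sum to zero, so $v^{*}(w)\geq0$ for some $v\in V$. For this $v$ we have
\begin{equation*}
\norm{v+\frac{w}{2}}\geq\frac{v^{*}(v+w/2)}{\norm{v^{*}}}\geq\norm{v}.
\end{equation*}
The vectors $v$ and $v+w$ are at distance at least $\varepsilon$, so the choice of $\varepsilon'$ forces $\norm{v+w}>\norm{v}+\varepsilon'$.
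\end{proof}

By a \emph{tree} we mean a rooted tree in which every node has at least one child and only finitely many children. The parent of a non-root node $t$ is denoted by $t^{-}$.
\begin{lemma}\label{lemma:tree}
Let $X$ be a uniformly convex Banach space, $\mc{T}$ be a tree and $q\colon\mc{T}\to X$ be a bounded mapping. Suppose that
\begin{enumerate}[(a)]
\item\label{balanced} for each $s\in\mc{T}$, the set $\set{q(t)-q(s)\colon t^{-}=s}$ is balanced;
\item\label{locfin} the family of segments $L_{t}:=[q(t^{-}),q(t)]$, indexed by the non-root nodes $t$, is locally finite in $X$.
\end{enumerate}
Then there is a non-expansive mapping $T\colon\Ball_{X}\to\CB(\Ball_{X})$ without a fixed point.
\end{lemma}
\begin{proof}
Both hypotheses are preserved when $q$ is multiplied by a positive constant, so we may assume that $q(\mc{T})\subseteq\Ball_{X}$.

Define numbers $\varepsilon(t)>0$ recursively. At the root put $\varepsilon(t):=1$. Given $\varepsilon(s)$, apply Lemma~\ref{lemma:step} to the set in \eqref{balanced} and to $\varepsilon(s)$, and let $\varepsilon(t)$ be the resulting number $\varepsilon'$ for every child $t$ of $s$. For each non-root node $t$ let
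\begin{equation*}
W_{t}:=\set{(x,u)\in X\times L_{t}\colon\norm{x-q(t)}\geq\norm{u-q(t)}+\varepsilon(t)},
\end{equation*}
and let $W$ be the union of these sets. Taking $w=q(s)-x$ in Lemma~\ref{lemma:step}, we see that
\begin{equation}\label{eq:turn}
\norm{x-q(s)}\geq\varepsilon(s)\quad\Longrightarrow\quad(x,q(s))\in W_{t}\ \text{ for some child $t$ of $s$.}
\end{equation}
In particular, $W$ is non-empty. We claim that
\begin{equation}\label{eq:answer}
\text{for all $(x,u)\in W$ and $y\in X$ there is $v$ with $(y,v)\in W$ and $\norm{v-u}\leq\norm{y-x}$.}
\end{equation}
Let $(x,u)\in W_{t}$ and $y\in X$. Suppose first that $\norm{y-x}\leq\norm{u-q(t)}$. Let $v$ be the point of $[u,q(t)]$ at distance $\norm{y-x}$ from $u$. Then
\begin{equation*}
\norm{y-q(t)}\geq\norm{x-q(t)}-\norm{y-x}\geq\norm{u-q(t)}-\norm{y-x}+\varepsilon(t)=\norm{v-q(t)}+\varepsilon(t),
\end{equation*}
so $(y,v)\in W_{t}$, as required. In the remaining case, let $x_{1}$ be the point of $[x,y]$ at distance $\norm{u-q(t)}$ from $x$. Then $\norm{x_{1}-q(t)}\geq\varepsilon(t)$, and \eqref{eq:turn} gives a child $t_{1}$ of $t$ with $(x_{1},q(t))\in W_{t_{1}}$. We now repeat the argument with $(x_{1},q(t))$ and $t_{1}$ in place of $(x,u)$ and $t$, and so on.

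At each step the two coordinates travel equal distances, and the first coordinate moves along $[x,y]$ towards $y$. Hence \eqref{eq:answer} follows if the procedure stops. If it did not stop, it would produce an infinite branch $t,t_{1},t_{2},\ldots$ of $\mc{T}$ with
\begin{equation*}
\sum_{k=1}^{\infty}\norm{q(t_{k+1})-q(t_{k})}\leq\norm{y-x}.
\end{equation*}
The points $q(t_{k})\in L_{t_{k}}$ would then converge, contrary to \eqref{locfin}. This proves \eqref{eq:answer}.

For $x\in\Ball_{X}$ put $T(x):=\set{u\colon(x,u)\in W}\subseteq\Ball_{X}$. By \eqref{eq:answer}, each set $T(x)$ is non-empty and \eqref{eq:nonexp} holds. The set $T(x)$ is closed, because it is the union of the closed sets $\set{u\colon(x,u)\in W_{t}}\subseteq L_{t}$, which form a locally finite family. Finally, no set $W_{t}$ contains a pair of the form $(x,x)$, so $T$ has no fixed point.
\end{proof}

\section{Fixed points.}
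We now apply the lemmas of Section~\ref{sec:graph} to prove Theorems~\ref{thm:hilbert} and \ref{thm:counter}.
\subsection{Proving Theorem~\ref{thm:hilbert}.}
It is convenient to treat mappings defined on the whole space first. The next lemma identifies the farthest distance function of the fixed point set.
\begin{lemma}\label{lemma:farthest}
Let $T\colon H\to\CB(H)$ be non-expansive and suppose that $\bigcup_{x\in H}T(x)$ is bounded. Let
\begin{equation*}
A:=\set{(x,n)\in H\times\Sph_{H}\colon x+an\in T(x)\text{ for some }a\geq0}.
\end{equation*}
Then $\Fix T\neq\emptyset$ and
\begin{equation}\label{eq:farthest}
\sup_{(x,n)\in A}\ip{x-z}{n}=\sup_{y\in\Fix T}\norm{y-z}\qquad\text{for all }z\in H.
\end{equation}
\end{lemma}
\begin{proof}
The set $A$ is non-empty. Denote the left-hand side of \eqref{eq:farthest} by $S(z)$. If $(x,n)\in A$ and $u=x+an\in T(x)$ with $a\geq0$, then $\ip{x-z}{n}=\ip{u-z}{n}-a\leq\norm{u-z}$. Hence $S(z)$ is finite, and Lemma~\ref{lemma:smulyan} applies. If $y\in\Fix T$, then $(y,n)\in A$ for every $n\in\Sph_{H}$. Therefore
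\begin{equation}\label{eq:easy}
\norm{y-z}\leq S(z)\qquad\text{for all $y\in\Fix T$ and $z\in H$.}
\end{equation}
We shall prove the following statement.
\begin{equation}\label{eq:claim}
\text{If $S$ is Fr\'echet differentiable at $z$, then $z-S(z)\nabla S(z)\in\Fix T$.}
\end{equation}
This suffices. Indeed, by Theorem~\ref{thm:asplund} the points $z$ of differentiability are dense. At each of them $\nabla S(z)$ is a unit vector, by Lemma~\ref{lemma:smulyan}, so \eqref{eq:claim} provides a fixed point at distance $\abs{S(z)}$ from $z$. Together with \eqref{eq:easy}, this gives \eqref{eq:farthest} on a dense set. Both sides of \eqref{eq:farthest} are $1$-Lipschitz in $z$, so they agree everywhere.

To prove \eqref{eq:claim} we may assume that $z=0$, replacing $T$ by $x\mapsto T(x+z)-z$. Put $d:=-\nabla S(0)$. Define $f\colon H\times H\to\R$ by
\begin{equation*}
f(x,u):=\begin{cases}
\displaystyle\ip{x}{\frac{u-x}{\norm{u-x}}} & \text{ if }u\neq x,\\[3mm]
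\norm{x} & \text{ if }u=x.
\end{cases}
\end{equation*}
This function is smooth on the open set $\set{u\neq x}$ and satisfies $f(x,u)\leq\norm{x}$ everywhere, so it is upper semicontinuous. Its supremum over $G(T)$ is $S(0)$.

For $\varepsilon\in(0,1)$ let
\begin{equation*}
g_{\varepsilon}(x,u):=f(x,u)-\frac{\varepsilon}{2}\norm{x}^{2}.
\end{equation*}
Applying Theorem~\ref{thm:ekeland} on the complete metric space $G(T)$, we find $(x_{\varepsilon},u_{\varepsilon})\in G(T)$ such that, for all $(x,u)\in G(T)$,
\begin{align}
g_{\varepsilon}(x,u)&\leq g_{\varepsilon}(x_{\varepsilon},u_{\varepsilon})+\varepsilon,\label{eq:near}\\
g_{\varepsilon}(x,u)&\leq g_{\varepsilon}(x_{\varepsilon},u_{\varepsilon})+\varepsilon^{2}\left(\norm{x-x_{\varepsilon}}+\norm{u-u_{\varepsilon}}\right).\label{eq:ekeland}
\end{align}
Put $a_{\varepsilon}:=\norm{u_{\varepsilon}-x_{\varepsilon}}$ and $h_{\varepsilon}:=f(x_{\varepsilon},u_{\varepsilon})$. If $a_{\varepsilon}>0$, let $n_{\varepsilon}:=(u_{\varepsilon}-x_{\varepsilon})/a_{\varepsilon}$. If $a_{\varepsilon}=0$, let $n_{\varepsilon}$ be a unit vector with $x_{\varepsilon}=\norm{x_{\varepsilon}}n_{\varepsilon}$. In both cases $(x_{\varepsilon},n_{\varepsilon})\in A$, and we may write
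\begin{equation}\label{eq:decomp}
u_{\varepsilon}=x_{\varepsilon}+a_{\varepsilon}n_{\varepsilon},\qquad x_{\varepsilon}=h_{\varepsilon}n_{\varepsilon}+p_{\varepsilon},\qquad\text{where }p_{\varepsilon}\perp n_{\varepsilon}.
\end{equation}
We determine the limits of the four quantities $h_{\varepsilon}$, $n_{\varepsilon}$, $p_{\varepsilon}$ and $a_{\varepsilon}$ as $\varepsilon\to0$.

For each fixed $(x,u)\in G(T)$, inequality \eqref{eq:near} gives
\begin{equation*}
S(0)\geq h_{\varepsilon}\geq g_{\varepsilon}(x_{\varepsilon},u_{\varepsilon})\geq f(x,u)-\frac{\varepsilon}{2}\norm{x}^{2}-\varepsilon.
\end{equation*}
Hence $\ip{x_{\varepsilon}}{n_{\varepsilon}}=h_{\varepsilon}\to S(0)$, and Lemma~\ref{lemma:smulyan} yields $n_{\varepsilon}\to d$ in norm.

Next we show that, for all sufficiently small $\varepsilon$,
\begin{equation}\label{eq:small}
\norm{p_{\varepsilon}}\leq2\varepsilon\qquad\text{and}\qquad a_{\varepsilon}\leq16\varepsilon^{3}.
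\end{equation}
If $a_{\varepsilon}=0$, then $p_{\varepsilon}=0$ and there is nothing to prove. So assume that $a_{\varepsilon}>0$, and drop the index $\varepsilon$ from $a_{\varepsilon}$, $h_{\varepsilon}$, $n_{\varepsilon}$ and $p_{\varepsilon}$. The derivative of $w\mapsto w/\norm{w}$ at $w=an$ is $1/a$ times the orthogonal projection onto $n^{\perp}$. The partial gradients of $g_{\varepsilon}$ at $(x_{\varepsilon},u_{\varepsilon})$ are therefore
\begin{equation*}
\nabla_{u}g_{\varepsilon}=\frac{p}{a},\qquad\nabla_{x}g_{\varepsilon}=n-\frac{p}{a}-\varepsilon x_{\varepsilon}=(1-\varepsilon h)n-\left(\frac{1}{a}+\varepsilon\right)p.
\end{equation*}
In view of \eqref{eq:ekeland}, we may apply Lemma~\ref{lemma:gradients} with $\delta=\varepsilon^{2}$. Since $p\perp n$, it gives
\begin{equation}\label{eq:key}
(1-\varepsilon h)^{2}+\left(\frac{1}{a}+\varepsilon\right)^{2}\norm{p}^{2}\leq\left(\frac{\norm{p}}{a}+2\varepsilon^{2}\right)^{2}.
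\end{equation}
Discarding the first term of \eqref{eq:key} and taking square roots, we get $\varepsilon\norm{p}\leq2\varepsilon^{2}$. This is the first inequality of \eqref{eq:small}. Subtracting $\norm{p}^{2}/a^{2}$ from both sides of \eqref{eq:key} instead, we get
\begin{equation*}
(1-\varepsilon h)^{2}\leq\frac{4\varepsilon^{2}\norm{p}}{a}+4\varepsilon^{4}\leq\frac{8\varepsilon^{3}}{a}+4\varepsilon^{4}.
\end{equation*}
As $h_{\varepsilon}\to S(0)$, we have $(1-\varepsilon h_{\varepsilon})^{2}-4\varepsilon^{4}\geq1/2$ for all small $\varepsilon$. The second inequality of \eqref{eq:small} follows.

By \eqref{eq:decomp} and \eqref{eq:small}, both $x_{\varepsilon}$ and $u_{\varepsilon}$ converge in norm to $S(0)d$. Since $G(T)$ is closed, $S(0)d$ is a fixed point of $T$. This proves \eqref{eq:claim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hilbert}]
Let $P$ be the nearest point projection of the ambient Hilbert space $H$ onto $C$. It is non-expansive, so Lemma~\ref{lemma:farthest} applies to $T\circ P\colon H\to\CB(H)$. The values of $T\circ P$ lie in $C$, and hence $\Fix(T\circ P)=\Fix T$. Thus $\Fix T\neq\emptyset$.

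To verify \eqref{eq:halfspace}, let $x\in C$ and $u\in T(x)$. We may assume that $u\neq x$. Put $n:=(u-x)/\norm{u-x}$, so that $(x,n)$ belongs to the set $A$ associated with $T\circ P$. For $R>0$, identity \eqref{eq:farthest} at $z=x-Rn$ gives
\begin{equation*}
R^{2}\leq\sup_{y\in\Fix T}\norm{y-x+Rn}^{2}\leq(\operatorname{diam}C)^{2}+2R\sup_{y\in\Fix T}\ip{y-x}{n}+R^{2}.
\end{equation*}
Subtract $R^{2}$, divide by $2R$ and let $R\to\infty$.
\end{proof}

\subsection{Weakly inward mappings.}
The same argument allows the values of $T$ to leave $C$. For $x\in C$, let $I_{C}(x):=\set{x+\lambda(c-x)\colon\lambda\geq0,\ c\in C}$ be the inward set of $C$ at $x$.
\begin{cor}\label{cor:inward}
Let $C\subseteq H$ be non-empty, closed, bounded and convex, and let $T\colon C\to\CB(H)$ be a non-expansive mapping with $T(x)\subseteq\cl{I_{C}(x)}$ for all $x\in C$. Then $T$ has a fixed point.
\end{cor}
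\begin{proof}
Since $C$ is bounded and $T$ is non-expansive with bounded values, $\bigcup_{x\in C}T(x)$ is bounded. Let $P$ be the nearest point projection onto $C$. By Lemma~\ref{lemma:farthest} there is $y\in H$ with $y\in T(Py)$. The inequality $\ip{y-Py}{v-Py}\leq0$ holds for all $v\in C$, and hence for all $v\in\cl{I_{C}(Py)}$. Taking $v=y$ shows that $y=Py$, so $y\in\Fix T$.
\end{proof}

\subsection{Proving Theorem~\ref{thm:counter}.}
In each of the two cases we construct a tree satisfying the hypotheses of Lemma~\ref{lemma:tree}. For $L_{p}$, the essential point is that there are balanced sets of steps all of which reduce the norm by a fixed factor.
\begin{lemma}\label{lemma:shrink}
Let $1<p<\infty$ and $p\neq2$. Then there are $\alpha,\beta>0$ and $\theta\in(0,1)$ with the following property. Let $z=z_{1}+z_{2}+z_{3}\in L_{p}(\mu)$, where $z_{1},z_{2},z_{3}$ are disjointly supported and have equal, non-zero norms, and put
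\begin{equation*}
z^{(i)}:=\alpha z_{i}+\beta\sum_{j\neq i}z_{j},\qquad i=1,2,3.
\end{equation*}
Then $\|z^{(i)}\|=\theta\norm{z}$ for each $i$, and the set $\set{z^{(i)}-z\colon i=1,2,3}$ is balanced.
\end{lemma}
\begin{proof}
Let $a:=2^{1/(p-1)}$ and note that $a\neq2$. The function
\begin{equation*}
\varphi(\tau):=\frac{(1+a\tau)^{p}+2(1-\tau)^{p}}{3}
\end{equation*}
satisfies $\varphi(0)=1$ and $\varphi'(0)=p(a-2)/3\neq0$. Hence there is $\tau\neq0$, of the appropriate sign, such that $\alpha:=1+a\tau$ and $\beta:=1-\tau$ are positive and $\theta:=\varphi(\tau)^{1/p}<1$. With these choices $\|z^{(i)}\|=\theta\norm{z}$.

A non-zero function $v\in L_{p}(\mu)$ is normed by the functional $Jv:=\abs{v}^{p-1}\sgn v$. The mapping $J$ is additive on disjointly supported functions. For
\begin{equation*}
v_{i}:=z^{(i)}-z=\tau\Bigl(az_{i}-\sum_{j\neq i}z_{j}\Bigr)
\end{equation*}
we therefore have, using $a^{p-1}=2$,
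\begin{equation*}
Jv_{i}=\abs{\tau}^{p-1}\sgn(\tau)\Bigl(2Jz_{i}-\sum_{j\neq i}Jz_{j}\Bigr).
\end{equation*}
These three functionals sum to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}\,\eqref{Lp}]
The space $X=L_{p}(\mu)$ is uniformly convex by Clarkson's theorem~\cite{Clarkson}. Being infinite-dimensional, it contains a family of disjointly supported unit vectors $e_{n,\omega}$, indexed by $n\in\N$ and $\omega\in\set{1,2,3}^{n}$. Let $E_{n}$ be the span of the vectors $e_{n,\omega}$ with first index $n$, let $Q_{n}$ be the operator of restriction to the union of their supports, and put
\begin{equation*}
y_{n}:=3^{-n/p}\sum_{\omega\in\set{1,2,3}^{n}}e_{n,\omega}\in E_{n},
\end{equation*}
so that $\norm{y_{n}}=1$. Let $\alpha$, $\beta$ and $\theta$ be given by Lemma~\ref{lemma:shrink}.

We construct $\mc{T}$ and $q$ level by level. At the root, $q$ takes the value $y_{1}$. The subsequent levels are grouped into consecutive stages, and stage $n$ consists of $n+1$ levels. At the start of stage $n$, each node $s$ of the current level will satisfy
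\begin{equation}\label{eq:stage}
q(s)\in E_{1}+\dots+E_{n},\qquad Q_{n}q(s)=\pm y_{n},\qquad\norm{Q_{j}q(s)}=\theta^{j}\quad\text{for }j<n.
\end{equation}
In the first step of stage $n$, such a node $s$ receives two children, at which $q$ takes the values $q(s)\pm y_{n+1}$. The set $\set{y_{n+1},-y_{n+1}}$ is balanced.

The remaining $n$ steps, which we number $k=1,\ldots,n$, change only the component in $E_{n}$. Before step $k$, this component $z=Q_{n}q(s)$ of a current node $s$ has norm $\theta^{k-1}$, and its coefficient at $e_{n,\omega}$ depends only on $\omega_{1},\ldots,\omega_{k-1}$. Write $z=z_{1}+z_{2}+z_{3}$, where $z_{i}$ is the part of $z$ on the indices $\omega$ with $\omega_{k}=i$. These parts are disjointly supported and have equal norms. Give $s$ three children, at which $q$ takes the values $q(s)-z+z^{(i)}$ for $i=1,2,3$. By Lemma~\ref{lemma:shrink}, the three steps form a balanced set and $\|z^{(i)}\|=\theta^{k}$. The coefficients of $z^{(i)}$ depend only on $\omega_{1},\ldots,\omega_{k}$, so the construction can continue. After step $n$, condition \eqref{eq:stage} holds with $n+1$ in place of $n$.

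Hypothesis \eqref{balanced} of Lemma~\ref{lemma:tree} holds by construction, and $q$ is bounded in norm by $2+\sum_{j\geq1}\theta^{j}$. To check \eqref{locfin}, note that each point $u$ of a segment created in stage $n$ satisfies $\norm{Q_{n}u}=1$ or $\norm{Q_{n+1}u}=1$. Given $x\in X$, we have $\norm{Q_{n}x}<1/2$ for all large $n$. The ball of radius $1/2$ about $x$ therefore meets segments from only finitely many stages, and each stage has finitely many segments. Lemma~\ref{lemma:tree} now completes the proof.
\end{proof}

For the second part we reverse the order of the construction. We fix the tree first and then adjust the norm so that its steps become balanced.
\begin{proof}[Proof of Theorem~\ref{thm:counter}\,\eqref{renorm}]
Let $\mc{T}$ be the tree in which every node has three children. Choose a unit vector $e_{0}\in\ell_{2}$ and two-dimensional subspaces $\Pi_{s}$, for $s\in\mc{T}$, which are orthogonal to each other and to $e_{0}$. To the three children $t$ of a node $s$ assign three unit vectors $e_{t}\in\Pi_{s}$ with sum zero. Then
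\begin{equation}\label{eq:half}
\abs{\ip{e_{t}}{e_{t'}}}\leq\frac12\qquad\text{for all distinct non-root nodes $t,t'$.}
\end{equation}
Let $\gamma:=1/10$. For $\eta\in(0,1/10]$ put
\begin{equation*}
c:=\frac{1-\eta^{2}}{1+\eta^{2}},\qquad\sigma:=\frac{2\eta}{1+\eta^{2}},\qquad\lambda:=\frac{\eta}{\gamma(1-\eta\gamma)},
\end{equation*}
and fix $\eta$ so small that $1+2\lambda\leq(1+\varepsilon)^{2}$. Let $q$ take the value $e_{0}$ at the root, and define recursively
\begin{equation*}
q(t):=c\,q(t^{-})+\sigma e_{t}.
\end{equation*}
We have $e_{t}\perp q(t^{-})$ and $c^{2}+\sigma^{2}=1$, so $\norm{q(t)}_{2}=1$ for all $t$. Since $1-c=\sigma\eta$, the steps of the tree are
\begin{equation*}
q(t)-q(t^{-})=\sigma b_{t},\qquad\text{where }b_{t}:=e_{t}-\eta\,q(t^{-}).
\end{equation*}
Put $g_{t}:=e_{t}+\gamma\,q(t^{-})$ and define a norm on $\ell_{2}$ by
\begin{equation*}
\norm{x}^{2}:=\norm{x}_{2}^{2}+\lambda\sup_{t}\ip{x}{g_{t}}^{2},
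\end{equation*}
the supremum being taken over all non-root nodes. As $\norm{g_{t}}_{2}^{2}\leq2$, we have $\norm{x}_{2}\leq\norm{x}\leq(1+\varepsilon)\norm{x}_{2}$. The supremum is a convex function of $x$, so the parallelogram law gives
\begin{equation*}
\norm{\frac{x+y}{2}}^{2}\leq\frac{\norm{x}^{2}+\norm{y}^{2}}{2}-\frac{\norm{x-y}_{2}^{2}}{4}.
\end{equation*}
Hence the new norm is uniformly convex.

We claim that, for the new norm, the functional $\ip{\cdot}{e_{t}}$ norms $b_{t}$. Indeed, $\ip{b_{t}}{g_{t}}=1-\eta\gamma\geq0.99$, whereas for $t'\neq t$ inequality \eqref{eq:half} gives
\begin{equation*}
\abs{\ip{b_{t}}{g_{t'}}}\leq\frac12+\gamma+\eta(1+\gamma)\leq0.71.
\end{equation*}
The inner product $B(x,y):=\ip{x}{y}+\lambda\ip{x}{g_{t}}\ip{y}{g_{t}}$ therefore satisfies $B(b_{t},b_{t})=\norm{b_{t}}^{2}$, as well as $B(x,x)\leq\norm{x}^{2}$ for all $x$. By the Cauchy--Schwarz inequality for $B$, the functional $B(\cdot,b_{t})$ norms $b_{t}$. This functional is represented by the vector
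\begin{equation*}
b_{t}+\lambda(1-\eta\gamma)g_{t}=b_{t}+\frac{\eta}{\gamma}g_{t}=\left(1+\frac{\eta}{\gamma}\right)e_{t},
\end{equation*}
which proves the claim. The vectors $e_{t}$ belonging to the three children of any node sum to zero, so hypothesis \eqref{balanced} of Lemma~\ref{lemma:tree} holds.

To check \eqref{locfin}, let $R_{n}$ be the orthogonal projection onto the span of the vectors $e_{t}$ with $t$ at depth $n$ in $\mc{T}$, for $n\in\N$. The ranges of these projections are mutually orthogonal. If $t$ has depth $n+1$, then $R_{n}q(t^{-})=\sigma e_{t^{-}}$ and $R_{n}q(t)=c\sigma e_{t^{-}}$. Thus $\norm{R_{n}u}_{2}\geq c\sigma$ for every $u\in[q(t^{-}),q(t)]$. On the other hand, $R_{n}x\to0$ for every $x\in\ell_{2}$. The Euclidean ball of radius $c\sigma/2$ about $x$ therefore meets only finitely many of the segments. An application of Lemma~\ref{lemma:tree} completes the proof.
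\end{proof}

\begin{thebibliography}{99}
\bibitem{Asplund66} E.~Asplund. Farthest points in reflexive locally uniformly rotund Banach spaces. \emph{Israel J. Math.}, 4:213--216, 1966.
\bibitem{Asplund68} E.~Asplund. Fr\'echet differentiability of convex functions. \emph{Acta Math.}, 121:31--47, 1968.
\bibitem{BD} C.~Bargetz and M.~Dymond. $\sigma$-porosity of the set of strict contractions in a space of non-expansive mappings. \emph{Israel J. Math.}, 214:235--244, 2016.
\bibitem{Browder} F.~E. Browder. Nonexpansive nonlinear operators in a Banach space. \emph{Proc. Nat. Acad. Sci. U.S.A.}, 54:1041--1044, 1965.
\bibitem{Clarkson} J.~A. Clarkson. Uniformly convex spaces. \emph{Trans. Amer. Math. Soc.}, 40:396--414, 1936.
\bibitem{DBM} F.~S. De~Blasi and J.~Myjak. Sur la porosit\'e de l'ensemble des contractions sans point fixe. \emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 308:51--54, 1989.
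\bibitem{DBMRZ} F.~S. De~Blasi, J.~Myjak, S.~Reich and A.~J. Zaslavski. Generic existence and approximation of fixed points for nonexpansive set-valued maps. \emph{Set-Valued Var. Anal.}, 17:97--112, 2009.
\bibitem{DG} T.~Dom\'inguez~Benavides and B.~Gavira. The fixed point property for multivalued nonexpansive mappings. \emph{J. Math. Anal. Appl.}, 328:1471--1483, 2007.
\bibitem{Dymond} M.~Dymond. Porosity phenomena of non-expansive, Banach space mappings. arXiv:2110.13722, 2021.
\bibitem{Ekeland} I.~Ekeland. On the variational principle. \emph{J. Math. Anal. Appl.}, 47:324--353, 1974.
\bibitem{Gohde} D.~G\"ohde. Zum Prinzip der kontraktiven Abbildung. \emph{Math. Nachr.}, 30:251--258, 1965.
\bibitem{James} R.~C. James. Inner products in normed linear spaces. \emph{Bull. Amer. Math. Soc.}, 53:559--564, 1947.
\bibitem{Kirk} W.~A. Kirk. A fixed point theorem for mappings which do not increase distances. \emph{Amer. Math. Monthly}, 72:1004--1006, 1965.
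\bibitem{KM} W.~A. Kirk and S.~Massa. Remarks on asymptotic and Chebyshev centers. \emph{Houston J. Math.}, 16:357--364, 1990.
\bibitem{LamiDozo} E.~Lami~Dozo. Multivalued nonexpansive mappings and Opial's condition. \emph{Proc. Amer. Math. Soc.}, 38:286--292, 1973.
\bibitem{Lim} T.-C. Lim. A fixed point theorem for multivalued nonexpansive mappings in a uniformly convex Banach space. \emph{Bull. Amer. Math. Soc.}, 80:1123--1126, 1974.
\bibitem{Littlewood} J.~E. Littlewood. \emph{A Mathematician's Miscellany}. Methuen, London, 1953.
\bibitem{Markin} J.~T. Markin. A fixed point theorem for set valued mappings. \emph{Bull. Amer. Math. Soc.}, 74:639--640, 1968.
\bibitem{Mordukhovich} B.~S. Mordukhovich. Complete characterization of openness, metric regularity, and Lipschitzian properties of multifunctions. \emph{Trans. Amer. Math. Soc.}, 340:1--35, 1993.
\bibitem{Nadler} S.~B. Nadler, Jr. Multi-valued contraction mappings. \emph{Pacific J. Math.}, 30:475--488, 1969.
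\bibitem{OpenAI} OpenAI. Fixed points of nonexpansive maps in reflexive Banach spaces. Preprint, \texttt{github.com/openai/math}, September 2026.
\bibitem{Phelps} R.~R. Phelps. \emph{Convex Functions, Monotone Operators and Differentiability}. Lecture Notes in Mathematics 1364, second edition. Springer, Berlin, 1993.
\bibitem{Reich} S.~Reich. Some problems and results in fixed point theory. \emph{Contemp. Math.}, 21:179--187, 1983.
\bibitem{RZ} S.~Reich and A.~J. Zaslavski. The set of noncontractive mappings is $\sigma$-porous in the space of all nonexpansive mappings. \emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 333:539--544, 2001.
\bibitem{Xu} H.-K. Xu. Metric fixed point theory for multivalued mappings. \emph{Dissertationes Math.}, 389, 2000.
\end{thebibliography}
\end{document}
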